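# The Lyapunov dimension is attained: a converse to the volume-contraction bound for attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dimension of a global attractor is at most its Lyapunov dimension $d_L$. We prove a converse for the two-dimensional Navier–Stokes equations, with any smooth steady or time-periodic force, in any smooth bounded no-slip domain or on a flat torus. After a bounded change of the force on a set of times of density zero, the attractor has topological dimension exactly $\lfloor d_L\rfloor$ and box-counting dimension at most $d_L$. The proof combines an abstract theorem in Banach spaces with a global controllability theorem for the linearised equations.

## 1. Introduction

Upper and lower bounds on the dimension of attractors come from unrelated arguments. Upper bounds go back to Mallet-Paret (1976) and Mañé (1981), whose covering argument in Banach spaces was simplified and improved by Carvalho, Langa & Robinson (2010). The strongest general bound is due to Douady & Oesterlé (1980) and Constantin & Foias (1985): if the linearised dynamics contracts $s$-dimensional volumes, then the dimension is at most $s$. The infimum of such $s$ is the Lyapunov dimension.

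Lower bounds almost always count the unstable eigenvalues of a specially designed steady state. For the Navier–Stokes equations this was done on the torus by Liu (1993), and with no-slip walls by Kostianko, Ilyin, Stone & Zelik (2025). These results concern particular forces. For a general force the two methods can be far apart, since one strongly unstable direction can make volumes of very high dimension grow.

We show that this excess is real. The whole integer part of the Lyapunov dimension can be turned into dimension of the attractor, by changes of the force so rare that no time average of the force detects them.

Let $\Omega$ be a smooth bounded connected domain in $\mathbb R^2$, or a flat two-torus, and consider

$$
u_t-\nu\Delta u+u\cdot\nabla u+\nabla p=f,\qquad \operatorname{div}u=0. \tag{1}
$$

We impose $u=0$ on $\partial\Omega$, and on the torus we take $u$ and $f$ of mean zero. Let $H$ be the usual space of square-integrable solenoidal fields.

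Suppose that $f$ is smooth and periodic in time; steady forces are included. We take the period as the unit of time. Let $S:H\to H$ be the time-one map and $\mathcal A$ its global attractor. Write $V_j(T)$ for the largest factor by which a linear map $T$ expands $j$-dimensional volume, with $V_0=1$. For $s=m+\theta$, with $m$ an integer and $0\le\theta<1$, set

$$
\omega_s=V_m^{1-\theta}V_{m+1}^{\theta},\qquad 
q(s)=\lim_{n\to\infty}\frac1n\log\sup_{x\in\mathcal A}\omega_s(DS^n(x)),\qquad 
d_L=\inf\{s>0:q(s)<0\}. \tag{2}
$$

Every estimate obtained from the trace formula (see Temam, 1988) is an upper bound for $d_L=d_L(f)$.

For a force $g$ that is bounded with all its derivatives, the pullback attractor $\mathcal A_g(t)$ consists of the values at time $t$ of the solutions that are defined and bounded on $\mathbb R$. Thus $\mathcal A_f(0)=\mathcal A$. We write $\dim_T\le\dim_H\le\dim_B$ for the topological, Hausdorff and upper box-counting dimensions.

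**Theorem 1.1.** *Let $\Omega$, $\nu>0$ and $f$ be as above, and let $k=\lfloor d_L(f)\rfloor$.*

*(i) There is a force $g$, bounded with all its derivatives and equal to $f$ outside a set of times of density zero, such that for every $t$*

$$
k=\dim_T\mathcal A_g(t)\le\dim_H\mathcal A_g(t)\le\dim_B\mathcal A_g(t)\le d_L(f).
$$

*(ii) For a sequence of integers $n\to\infty$ there are $(n+1)$-periodic forces $g_n$, bounded in $C^\infty$ uniformly in $n$ and equal to $f$ on $[0,n]$, such that*

$$
k=\dim_T\mathcal A_{g_n}(t)\le\dim_B\mathcal A_{g_n}(t)\le d_L(g_n)\le d_L(f)+o(1).
$$

The closest earlier work is that of Turaev & Zelik (2003). They used homoclinic loops to bring the dimension up to the order of the Lyapunov dimension in specially constructed damped hyperbolic equations. The idea of equalising Lyapunov exponents by exchanging directions comes from $C^1$-generic dynamics; see Bonatti, Díaz & Pujals (2003) and Bochi & Bonatti (2012).

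In those works one is free to design or alter the derivative. A body force does not even appear in the linearisation of (1), so our main task is to show that the choice of base flow can steer any finite family of perturbations simultaneously. Bedrossian & Punshon-Smith (2024) proved a related bracket condition for Galerkin truncations on the torus. Our argument needs no Fourier basis or truncation, and relies on the nonlocality of the pressure.

Section 2 contains the abstract theory and Section 3 the controllability theorem. In Section 4 we prove Theorem 1.1 and draw some consequences. An appendix proves the bracket condition.

## 2. Volumes and unstable manifolds in Banach spaces

In this section $X$ is an infinite-dimensional separable real Banach space and $S:X\to X$ is $C^1$. We assume that $S$ maps a compact set $\mathcal A$ bijectively onto itself, and that $DS(x)$ is compact and injective for $x\in\mathcal A$.

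### 2.1 Volumes and Lyapunov exponents

Give each finite-dimensional subspace the Haar measure normalised on its unit ball, and define $V_j$ using these measures. The following facts are standard (see Blumenthal, 2016).

- $V_j$ is submultiplicative.
- Up to constants depending only on $j$, the volume of the parallelepiped spanned by $y_1,\dots,y_j$ is $\prod_i\operatorname{dist}(y_i,\operatorname{span}_{l<i}y_l)$.
- Up to such constants, $V_j(T)$ equals the continuous function $\sup|\det(\phi_a(Tx_b))_{a,b\le j}|$, the supremum being over unit vectors $x_b$ and unit functionals $\phi_a$.

We define $q$ and $d_L$ by (2). Compactness of the derivatives makes $d_L$ finite.

We use the multiplicative ergodic theorem in the following form (Mañé, 1983; Lian & Lu, 2010; Blumenthal, 2016). Each ergodic measure $\mu$ on $\mathcal A$ has exponents $\lambda_1\ge\lambda_2\ge\cdots$, tending to $-\infty$, such that almost everywhere

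$$
\frac1n\log V_j(DS^n(x))\to\Lambda_\mu(j):=\lambda_1+\dots+\lambda_j .
$$

If $\lambda_p>\lambda_{p+1}$, there is a measurable invariant splitting $X=E(x)\oplus F(x)$ with

$$
\dim E(x)=p,\qquad \limsup_{n\to\infty}\frac1n\log\|DS^n(x)|_{F(x)}\|\le\lambda_{p+1}.
$$

Extend $\Lambda_\mu$ linearly between the integers, with $\Lambda_\mu(0)=0$. The variational principle for subadditive sequences (Morris, 2013, Appendix A) gives $q(s)=\max_\mu\Lambda_\mu(s)$. Each $\Lambda_\mu$ is concave, so $q(s)<0$ for all $s>d_L$. Also, an inequality $\sup_{\mathcal A}\omega_s(DS^n)<1$ persists when $s$ is slightly decreased. Hence

$$
q(s)\ge0\quad(0<s\le d_L),\qquad q(s)<0\quad(s>d_L). \tag{3}
$$

### 2.2 Rare perturbations preserve the upper bound

For a single map, bounds on $\dim_B$ by Lyapunov exponents are known; see Thieullen (1992), Hunt (1996) and Chepyzhov & Ilyin (2004). We need a version that allows occasional changes of the map.

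**Lemma 2.1.** *Let $s=m+\theta$ with $0<\theta<1$. Suppose that $\omega_s(T)\le\kappa\le1$ and $\|T\|\le L$, where $L\ge1$. Then there is a dyadic number $r=2^{-l}$ with*

$$
\tfrac12(\kappa L^{-m})^{1/\theta}\le r\le\kappa^{1/s}
$$

*such that the image of the unit ball under $T$ is covered by $C\kappa r^{-s}$ balls of radius $Cr$. The constant $C$ depends only on $s$.*

*Proof.* Starting from $Y_0=\{0\}$, put $d_i=\sup_{\|x\|\le1}\operatorname{dist}(Tx,Y_{i-1})$. Choose a unit vector $x_i$ attaining at least half of this supremum, and let $Y_i=Y_{i-1}+\mathbb RTx_i$. Choose $y_i\in Tx_i+Y_{i-1}$ with $\|y_i\|\le d_i$. The $d_i$ are nonincreasing, and $d_1\cdots d_j\le CV_j(T)$.

For $\|x\|\le1$, write $Tx=\sum_{i\le m}a_iy_i+e$ with $\|e\|\le d_{m+1}$, taking $a_i=0$ if $d_i=0$. Measuring distances to $Y_{i-1}$ gives

$$
\tfrac12|a_i|d_i\le d_i+\sum_{l>i}|a_l|d_l+d_{m+1}.
$$

So $|a_i|\le C$, by downward induction.

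Define $r$ by $\max_{0\le j\le m}d_1\cdots d_j\,r^{s-j}=\kappa$. Then $(\kappa L^{-m})^{1/\theta}\le r\le\kappa^{1/s}$. If $j$ attains the maximum, then

$$
\kappa(d_{m+1}/r)^{s-j}=d_1\cdots d_j\,d_{m+1}^{s-j}\le C\omega_s(T)\le C\kappa ,
$$

so $d_{m+1}\le Cr$. A grid in the coefficients $a_i$ now gives a cover by at most $C\prod_{i\le m}\max(1,d_i/r)=C\kappa r^{-s}$ balls of radius $Cr$. Finally round $r$ down to a dyadic number. ∎

**Proposition 2.2.** *Let $\mathcal F$ be a family of $C^1$ maps containing $S$, whose derivatives are uniformly bounded and uniformly equicontinuous on bounded sets. Let $\mathcal K$ be a compact set attracted to $\mathcal A$ under $S$. For every $s>d_L$ there is an integer $n_0$ with the following property.*

*Suppose that $F_i\in\mathcal F$, $A_i\subset\mathcal K$ and $F_i(A_{i-1})=A_i$ for $i\le0$. If at most two of any $n_0$ consecutive maps $F_i$ differ from $S$, then $\dim_BA_0\le s$.*

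*Proof.* We may assume that $s$ is not an integer. By (3), there is $l_0$ such that $\omega_s(DS^{l_0})\le1/2$ in a neighbourhood of $\mathcal A$. Since $\mathcal K$ is attracted to $\mathcal A$,

$$
\omega_s(DS^l(z))\le Ce^{-cl}\qquad(z\in\mathcal K,\ l\ge0). \tag{4}
$$

Group the maps into blocks of length $n_0$, and relabel so that $F_i$ denotes a block. On $A_{i-1}$, Lemma 2.1 applies to $DF_i$ with $\kappa=Ce^{-cn_0}$ and $L=C^{n_0}$. Only $O(n_0)$ values of $r$ occur.

Let $N_i(\epsilon)$ be the least number of sets of diameter at most $\epsilon$ that cover $A_i$. Divide $A_{i-1}$ into classes according to the value of $r$. If $\delta$ is small enough, a set of diameter at most $\delta$ in the class $r$ has an image covered by $C\kappa r^{-s}$ sets of diameter $C'r\delta$. Therefore, for small $\epsilon$,

$$
\epsilon^sN_i(\epsilon)\le C''\kappa\sum_r\delta_r^sN_{i-1}(\delta_r),\qquad \delta_r=\frac{\epsilon}{C'r},
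$$

where $C'$ and $C''$ depend only on $s$.

Choose $n_0$ so large that $\delta_r\ge2\epsilon$, and that $C''\kappa$ times the number of terms is at most one. Iterate until the scale reaches a fixed compact subinterval of $(0,\infty)$. Since $A_i\subset\mathcal K$, this shows that $\epsilon^sN_0(\epsilon)$ stays bounded as $\epsilon\to0$. ∎

### 2.3 Turning volume growth into instability

We now describe the perturbations, which we call *kicks*. Let $\mathcal M_p$ be the set of $p\times p$ matrices with entries in $[-1,1]$.

A class of $C^1$ maps of $X$ is *flexible* if the following holds. Let $x,y\in\mathcal A$. Let $J:\mathbb R^p\to X$ be linear and injective, and $\Phi:X\to\mathbb R^p$ bounded, linear and surjective. Let $M_0$ be any $p\times p$ matrix, and let $\eta>0$. Then there are $\varepsilon\in(0,1)$ and maps $T_{z,M}$ in the class, for $z\in\mathcal A$ and $M\in\mathcal M_p$, such that $DT_{z,M}(z)$ is norm continuous in $(z,M)$ and

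$$
T_{z,M}(z)=x,\qquad \|\Phi\,DT_{y,M}(y)\,J-M_0-\varepsilon M\|\le\eta\varepsilon. \tag{5}
$$

The essential point of the next theorem is that one compact family of kicks works for arbitrarily long orbit segments.

**Theorem 2.3.** *Let $k=\lfloor d_L\rfloor\ge1$, and fix a flexible class. There are a point $x\in\mathcal A$ and a single family $(T_{z,M})$ as above with the following property. For infinitely many $n$, some member $T_n$ of the family makes $x$ a hyperbolic fixed point of $T_n\circ S^n$, with a $k$-dimensional unstable manifold.*

*Proof. Step 1: choice of orbit.* By (3) there is an ergodic $\mu$ with $\Lambda_\mu(k)\ge0>\Lambda_\mu(k+1)$. Thus $\lambda_k>-\infty$ and $\lambda_{k+1}<0$. Choose $p\ge k$ with $\lambda_k=\lambda_p>\lambda_{p+1}$, and take the corresponding splitting. By Lusin's theorem, $E$ is continuous on a compact set $Z$ of positive measure consisting of typical points.

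We claim that for some $x\in Z$ there are infinitely many $n$ with

$$
S^nx\in Z,\qquad V_k(DS^n(x))\ge1/2. \tag{6}
$$

The argument is the usual one of Kesten and Atkinson. If the claim fails, there are $n_1$ and a set $Z'\subset Z$ of positive measure such that $V_k(DS^n(x))<1/2$ whenever $x,S^nx\in Z'$ and $n\ge n_1$. A typical orbit has a sequence of visits to $Z'$, at least $n_1$ apart, of positive frequency. Submultiplicativity then gives $\Lambda_\mu(k)<0$, a contradiction.

*Step 2: singular values.* Pass to a subsequence in (6) along which $y_n=S^nx$ converges to some $y$. Then $E(y_n)\to E(y)$. Choose convergent bases of these spaces, and take the singular value decomposition of the matrix of $DS^n(x):E(x)\to E(y_n)$. Along a further subsequence its orthogonal factors converge. We obtain

$$
D_n:=DS^n(x)=J_n\Sigma_n\Phi_n+R_n,\qquad \Sigma_n=\operatorname{diag}(\sigma_1\ge\dots\ge\sigma_p).
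$$

Here $J_n\to J$ with $J$ injective, and $\Phi_n\to\Phi$ with $\Phi$ surjective. The operator $R_n$ is $D_n$ composed with the projection onto $F(x)$ along $E(x)$.

Put $\pi_j=\sigma_1\cdots\sigma_j$ and $\pi_0=1$. Expanding determinants gives, for $j\le p$,

$$
c\,\pi_j\le V_j(D_n)\le C\max_{i\le j}\pi_i\|R_n\|^{j-i}.
$$

The terms with $i<j$ grow at rate at most $\Lambda_\mu(i)+(j-i)\lambda_{p+1}<\Lambda_\mu(j)$. So $\pi_j$ is comparable to $V_j(D_n)$ for large $n$, and $n^{-1}\log\sigma_j\to\lambda_j$. In particular

$$
\pi_k\ge c_0>0,\qquad \frac{\|R_n\|}{\min(1,\sigma_p)}\to0,\qquad \sigma_j\to0\quad(k<j\le p). \tag{7}
$$

*Step 3: the kicks.* Fix $\rho\ge1$ with $c_0\rho^k\ge8$. Define

$$
M_0e_i=\rho e_{i+1}\ \ (i<k),\qquad M_0e_k=\rho e_1,\qquad M_0e_i=0\ \ (i>k).
$$

For $a\in[-1,1]^{k-1}$, let $M(a)e_i=a_ie_1$ if $i<k$, and $M(a)e_i=0$ otherwise.

The only possible cycles of nonzero entries of $M_0+\varepsilon M(a)$ are $1\to2\to\dots\to j\to1$, with $j\le k$. Hence its nonempty principal minors vanish, except those indexed by $\{1,\dots,j\}$ with $j\le k$. These equal

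$$
(-1)^{j-1}\rho^{j-1}\varepsilon a_j\quad(j<k),\qquad (-1)^{k-1}\rho^k\quad(j=k).
$$

Choose $\eta$, depending only on $\rho$ and $p$, such that an error of norm $2\eta\varepsilon$ changes the principal minors by at most $\varepsilon/4$ in total. Take the family given by (5), and put $Q=DT_{y_n,M(a)}(y_n)$. Then $\|Q\|\le C_1$, independently of $n$ and $a$. For large $n$,

$$
\|\Phi_nQJ_n-M_0-\varepsilon M(a)\|\le2\eta\varepsilon .
$$

*Step 4: the spectrum.* The point $x$ is fixed by $T_{y_n,M(a)}\circ S^n$, and the derivative there is the compact operator $QD_n$. Put $\beta=2C_1\|R_n\|$. On the disc $|\zeta|\le1/\beta$, the matrix

$$
N(\zeta)=\Phi_n(I-\zeta QR_n)^{-1}QJ_n
$$

is holomorphic and uniformly bounded. For large $n$, the Weinstein–Aronszajn formula identifies the eigenvalues of $QD_n$ of modulus at least one, with multiplicity, with the reciprocals of the zeros in $|\zeta|\le1$ of

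$$
h(\zeta)=\det(I-\zeta N(\zeta)\Sigma_n)
=\sum_{\alpha\subset\{1,\dots,p\}}(-\zeta)^{|\alpha|}\det N(\zeta)_{\alpha\alpha}\prod_{i\in\alpha}\sigma_i
=1+\sum_{j\ge1}c_j\zeta^j .
$$

The $c_j$ are real and continuous in $a$.

By Cauchy's estimate, the $l$th Taylor coefficient of each minor of $N$ is $O(\beta^l)$. So a set $\alpha$ of size $i$ contributes $O(\pi_i\beta^{j-i})$ to $c_j$. By (7), this is $o(\pi_j)$ when $i<j\le k$. The contributions to all the $c_j$ with $j>k$ add up to $o(\pi_k)$. Consequently, for large $n$ and all $a$,

$$
\Big|\frac{c_j}{\pi_j}+\rho^{j-1}\varepsilon a_j\Big|\le\frac\varepsilon2\quad(1\le j<k),\qquad
|c_k|\ge\tfrac12\rho^k\pi_k\ge4,\qquad
\sum_{j>k}|c_j|\le\tfrac12|c_k|.
$$

For $j<k$, the coefficient $c_j$ has opposite signs on the faces $a_j=\pm1$. The Poincaré–Miranda theorem gives an $a$ for which $c_1=\dots=c_{k-1}=0$. For this $a$, Rouché's theorem compares $h$ with $c_k\zeta^k$. It shows that $h$ has exactly $k$ zeros inside the unit circle and none on it. ∎

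## 3. Steering the linearised Navier–Stokes equations

We now show that changes of the body force provide a flexible class. The time-one map of (1) satisfies the assumptions of Section 2, by parabolic smoothing and backward uniqueness (Temam, 1988; Bardos & Tartar, 1973).

### 3.1 The inviscid group

Let $P$ be the orthogonal projection onto $H$, and put $\mathcal D=H\cap C^\infty(\overline\Omega)$. The projection $P$ is bounded on every $H^m(\Omega)$. It is expressed by the Neumann Green function, or the periodic one on the torus. So its kernel is real analytic in $\Omega\times\Omega$ off the diagonal, and locally near the diagonal it differs by a smooth kernel from the Leray projection in $\mathbb R^2$.

A *disc* will mean an open disc $D$ whose closure is embedded in $\Omega$. Two discs are *separated* if their closures are disjoint. Let $\mathcal V_D=\{\nabla^\perp\varphi:\varphi\in C_c^\infty(D)\}$, and let $e(\xi)$ be the symmetric gradient of $\xi$. The linearisation of the nonlinear term at $v$, and its adjoint, are

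$$
L_vw=P(v\cdot\nabla w+w\cdot\nabla v),\qquad L_v^*\xi=-2P(e(\xi)v).
$$

For $v\in\mathcal V_D$, write

$$
L_vw=P\big((\operatorname{curl}w)v^\perp\big)+P\big((\operatorname{curl}v)w^\perp\big).
$$

The first term generates the group obtained by pulling back the one-form $w$ along the flow of $v$ and applying $P$. Its adjoint group pushes vector fields forward. The second term and its adjoint are bounded on each $H\cap H^m$. Hence $e^{tL_v}$ and its adjoint are strongly continuous groups on all these spaces, and they act smoothly in $t$ on $\mathcal D$.

Let $\mathbb G$ be the group generated by these operators, for all discs $D$. Let $\mathfrak L$ be the Lie algebra of operators on $\mathcal D$ generated by the corresponding $L_v$.

Suppose that $L=L_v$ and $L'=L_{v'}$ belong to separated discs. They interact only through the smooth part of the kernel of $P$, so $C=[L,L']$ has a smooth kernel. We call such a $C$ a *separated commutator*. The ideal $\mathfrak K\subset\mathfrak L$ that these commutators generate consists of operators with smooth kernels. Let $\mathfrak T$ be the linear span of the operators $gCg^{-1}$, with $g\in\mathbb G$ and $C$ a separated commutator.

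On $\mathcal D$, and so by density on $H$,

$$
[e^{\tau L},e^{\tau'L'}]=\int_0^\tau\!\!\int_0^{\tau'}e^{(\tau-a)L}e^{(\tau'-b)L'}\,C\,e^{bL'}e^{aL}\,db\,da .
$$

Take $\tau=\sqrt{|t|}$ and $\tau'=\tau\operatorname{sign}t$. The curve

$$
\gamma(t)=g\,e^{\tau L}e^{\tau'L'}e^{-\tau L}e^{-\tau'L'}g^{-1}
$$

lies in $\mathbb G$ and satisfies

$$
\gamma(t)w=w+t\,gCg^{-1}w+o(t)\qquad\text{for every }w\in H. \tag{8}
$$

Unlike $e^{tL_v}w$, these curves are differentiable even when $w$ is not smooth. The next lemma, proved in the appendix, says that they point in enough directions.

**Lemma 3.1.** *Let $w_1,\dots,w_p\in H$ be linearly independent, and let $\xi_1,\dots,\xi_p\in H$. If $\sum_j\langle Yw_j,\xi_j\rangle=0$ for all $Y\in\mathfrak T$, then $e(\xi_j)=0$ for every $j$.*

### 3.2 Density of orbits

Let $H_0$ be the orthogonal complement of the rigid motions that belong to $H$. It differs from $H$ only for rotationally symmetric domains. Since $L_v^*$ annihilates rigid motions, $gw-w\in H_0$ for all $g\in\mathbb G$ and $w\in H$.

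The following argument is the nearest-point proof of the infinite-dimensional Chow theorem; compare Kipka & Ledyaev (2015).

**Proposition 3.2.** *Let $w^0\in H^p$ have linearly independent components. Let $\mathcal U$ be the set of points of $w^0+H_0^p$ with linearly independent components. Then the orbit $\mathbb Gw^0$ is dense in $\mathcal U$.*

*Proof.* The set $\mathcal U$ is open in $w^0+H_0^p$. It is also connected. Given $w,w'\in\mathcal U$, choose $z\in H_0^p$ whose components are independent modulo the span of those of $w$ and $w'$. The polygonal path through $w$, $w+z$, $w'+z$, $w'$ then stays in $\mathcal U$.

Let $O$ be the closure of the orbit. If $\mathcal U\not\subset O$, then $\mathcal U$ contains a boundary point of $O$. In a Hilbert space, the points that have a nearest point in a given closed set are dense (Edelstein, 1968). So there is $z\in(w^0+H_0^p)\setminus O$ with a nearest point $w\in O\cap\mathcal U$.

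The curves $\gamma(t)w$ lie in $O$. By (8), the vector $\xi=z-w$ satisfies the hypothesis of Lemma 3.1. Each $\xi_j$ is therefore a rigid motion lying in $H_0$, so $\xi=0$. This contradicts $z\notin O$. ∎

### 3.3 Realisation by body forces

We now restore the viscosity. Large controls acting for short times are a familiar device; see Agrachev & Sarychev (2005).

**Theorem 3.3.** *The time-one maps of (1), for smooth forces that agree with $f$ near $t=0$ and $t=1$, form a flexible class. For each family in (5), the forces can be taken bounded in $C^\infty([0,1]\times\overline\Omega)$.*

*Proof.* Let $x,y,J,\Phi,M_0,\eta$ be given. Let $u_z$ be the solution of (1) starting at $z\in\mathcal A$. Let $u^x$ be the solution on the attractor that reaches $x$ at time one. Take a smooth function $\chi(t)$ equal to $0$ near $0$ and to $1$ near $1$. We use paths

$$
u=(1-\chi)u_z+\chi u^x+v, \tag{9}
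$$

where $v(t)\in H$ is smooth and compactly supported in $(0,1)\times\Omega$.

Interpolate the two pressures in the same way, and define the force to be the left-hand side of (1). It agrees with $f$ near both endpoints, and its time-one map sends $z$ to $x$. Solutions on the attractor form a compact set in $C^\infty$. So it suffices to find fields $v=v_M$, continuous in $M$ with values in $C^\infty$, that give the inequality in (5).

*Step 1: the inviscid problem.* Let $U(t,t')$ be the propagator of the linearisation along (9), with $z=y$ and $v=0$. Put $\Psi=\Phi U(1,0)$. By backward uniqueness for the adjoint equation, the components of $\Psi$ are independent. They are represented by smooth fields that vanish on $\partial\Omega$, so no nontrivial combination of them is a rigid motion. Hence $\Psi$ maps $H_0$ onto $\mathbb R^p$.

Regard $J$ as a point $w^0\in H^p$. Since $\ker\Psi\cap H_0$ is infinite-dimensional, there is $w^*\in\mathcal U$ with $\Psi w^*=M_0$. By Lemma 3.1, $\mathfrak Tw^*$ is dense in $H_0^p$. So $Y\mapsto\Psi Yw^*$ maps $\mathfrak T$ onto the space of matrices.

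By (8), we can therefore choose finitely many curves $\gamma_l$ and linear functionals $b_l$ such that $h(M)=\prod_l\gamma_l(b_l(M))$ satisfies

$$
\Psi h(M)w^*=M_0+M+o(\|M\|).
$$

First fix $\varepsilon$ small. Then use Proposition 3.2 to choose $g\in\mathbb G$ with $gJ$ so close to $w^*$ that

$$
\|\Psi\,h(\varepsilon M)\,gJ-M_0-\varepsilon M\|\le\tfrac12\eta\varepsilon\qquad(M\in\mathcal M_p). \tag{10}
$$

*Step 2: the viscous problem.* The operator $h(\varepsilon M)g$ is a product of finitely many factors $e^{t_i(M)L_{v_i}}$. The fields $v_i$ are fixed and the times $t_i$ are continuous in $M$. Choose bump functions $\chi_i$ of integral one, with disjoint supports in $(0,1)$, in the order in which the factors act. Set

$$
\tilde v_M(\tau)=-\sum_it_i(M)\chi_i(\tau)v_i,\qquad v_M(t)=\delta^{-1}\tilde v_M(t/\delta).
$$

Let $w$ solve the linearisation along (9), with $z=y$ and $v=v_M$, and put $w^\delta(\tau)=w(\delta\tau)$. The energy inequality bounds $w^\delta$ in $H$ for $0\le\tau\le1$, uniformly in $\delta$ and $M$. For compactly supported $\psi\in\mathcal D$,

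$$
\frac d{d\tau}\langle w^\delta,\psi\rangle=-\langle w^\delta,L_{\tilde v_M}^*\psi\rangle+O(\delta).
$$

Let $\delta\to0$, and let $M$ converge. By the Arzelà–Ascoli theorem, a subsequence of $w^\delta$ converges weakly, uniformly in $\tau$. The limit satisfies the same identity without the error term.

On an interval where only $v_i\in\mathcal V_D$ acts, this identity extends to every $\psi\in\mathcal D$. To see this, take compactly supported $\psi_n\in\mathcal D$ converging to $\psi$ in $H$. On $D$, write $\psi-\psi_n=\nabla^\perp\varphi_n$ with $\varphi_n\to0$ in $H^1(D)$. Take $\vartheta\in C_c^\infty(D)$ equal to one near $\operatorname{supp}v_i$. Then $\psi_n+\nabla^\perp(\vartheta\varphi_n)$ converges to $\psi$ and equals $\psi$ near $\operatorname{supp}v_i$.

Testing with orbits of the adjoint groups now identifies the limit. Thus $w(\delta)\rightharpoonup h(\varepsilon M)g\,w(0)$, uniformly in $M$. After time $\delta$ the propagator is $U(1,\delta)$, and $\Phi U(1,\delta)\to\Psi$ in norm. For a sufficiently small fixed $\delta$, (10) therefore gives (5). ∎

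## 4. Corollaries & Applications

We use some standard facts about forces in a bounded subset of $C^\infty$ (Chepyzhov & Vishik, 2002; Carvalho, Langa & Robinson, 2013). Their time-one maps are uniformly bounded in $C^2$ on bounded sets, and their attractors lie in one compact set $\mathcal K\subset H$. Any limit of solutions started in a bounded set, at times tending to $-\infty$, lies on the pullback attractor. The solution operator maps each section of the attractor onto any later one. It is Lipschitz there, and a homeomorphism by backward uniqueness.

If $k=0$, both parts of Theorem 1.1 hold with the force unchanged, by Proposition 2.2. We assume from now on that $k\ge1$.

### 4.1 Periodic forces

*Proof of Theorem 1.1(ii).* Combine Theorems 2.3 and 3.3. Let $g_n$ equal $f$ on $[0,n]$ and the force of the kick $T_n$ on $[n,n+1]$, extended periodically. These forces are bounded in $C^\infty$.

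The local unstable manifold of $x$ lies in $\mathcal A_{g_n}(0)$, so this set has topological dimension at least $k$. For $s>d_L(f)$, estimate (4) gives

$$
\omega_s(D(T_n\circ S^n))\le Ce^{-cn}\quad\text{on }\mathcal K .
$$

So $d_L(g_n)\le s$ for large $n$. Proposition 2.2, applied to the period map alone, gives $\dim_B\mathcal A_{g_n}(t)\le d_L(g_n)$. This is less than $k+1$ for large $n$, so the topological dimension is exactly $k$. ∎

### 4.2 A single force

*Proof of Theorem 1.1(i).* Write $P_i=T_{n_i}\circ S^{n_i}$ for the maps just constructed, with $n_i\uparrow\infty$. They share the hyperbolic fixed point $x$. Let $W_i$ be a local unstable disc of $P_i$, contained in the unit ball about $x$. We use $P_i$ further in the past as $i$ increases.

First we construct a kick $\Theta_i$ that fixes $x$ and makes $W_{i+1}$ transverse to the stable manifold of $P_i$. Let $J$ parametrise the unstable space of $P_{i+1}$, and let $\Phi:H\to\mathbb R^k$ have as its kernel the stable space of $P_i$. Theorem 3.3, with $y=x$, $M_0=I$, $M=0$ and $\eta=1/2$, gives a path (9) for which $\det(\Phi\,DT(x)J)\ne0$.

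Replace $v$ by $\lambda v$ in that path. The linearised equation is affine in $\lambda$, so the determinant is analytic in $\lambda$. It is therefore nonzero for some $\lambda$ so small that $\|\lambda v\|_{C^i}\le1$. This defines $\Theta_i$, and the forces of all the $\Theta_i$ are bounded in $C^\infty$.

We now apply the inclination lemma (Hale, Magalhães & Oliva, 2002, Chapter 6). It states that the iterates of a $C^1$ disc of the unstable dimension, transverse to the stable manifold of a hyperbolic fixed point, contain discs converging in $C^1$ to the local unstable disc.

Start with a $C^1$ embedding $\phi_1:[0,1]^k\to W_1$, and let $G_1$ be the identity. Fix $\delta_0>0$ such that every map within $C^1$ distance $\delta_0$ of $\phi_1$ is an embedding. Suppose that a $C^1$ map $G_i$ of $H$ and a $C^1$ map $\phi_i:[0,1]^k\to W_i$ are given. The inclination lemma provides $m_i\ge1$ and a $C^1$ map $\phi_{i+1}:[0,1]^k\to W_{i+1}$ such that

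$$
G_{i+1}:=G_i\circ P_i^{m_i}\circ\Theta_i
\quad\text{satisfies}\quad
\|G_{i+1}\circ\phi_{i+1}-G_i\circ\phi_i\|_{C^1}\le2^{-i}\delta_0 .
$$

Hence $G_i\circ\phi_i$ converges to an embedding $\phi$.

Let $g=f$ for $t\ge0$. For $t<0$, let $g$ be the force corresponding to

$$
P_1^{m_1}\circ\Theta_1\circ P_2^{m_2}\circ\Theta_2\circ\cdots .
$$

This force is bounded in $C^\infty$. Its kicks occur singly or in adjacent pairs, separated by gaps tending to infinity, so they occupy a set of density zero.

Each $G_i$ is a solution operator for $g$, from a time tending to $-\infty$ up to time zero. Therefore the image of $\phi$ lies in $\mathcal A_g(0)$, and $\dim_T\mathcal A_g(t)\ge k$ for all $t$.

For any $s>d_L(f)$, Proposition 2.2 applies sufficiently far in the past. Later sections are Lipschitz images of those sections. So $\dim_B\mathcal A_g(t)\le d_L(f)<k+1$ for all $t$. ∎

### 4.3 Bounds in terms of the Grashof number

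For a smooth time-periodic force, let

$$
G(f)=\nu^{-2}|\Omega|\,\big\langle\|f\|_{L^2}^2\big\rangle^{1/2},
$$

where the brackets denote the time average.

**Corollary 4.1.** *For every $\Omega$, $\nu$ and $G>0$,*

$$
\sup_{G(f)<G}\dim_T\mathcal A_f(0)=\sup_{G(f)<G}\lfloor d_L(f)\rfloor ,
$$

*the suprema being over smooth time-periodic forces. In particular, the suprema of the topological, Hausdorff, box-counting and Lyapunov dimensions differ by at most one.*

*Proof.* We always have $\dim_T\le\dim_B\le d_L$. Conversely, the forces in Theorem 1.1(ii) satisfy $G(g_n)\to G(f)$. ∎

The same proof applies to the time average of any positive power of any Sobolev norm of the force. So any dimension bound in terms of such averages, however it is proved, is also a bound on the Lyapunov dimension, up to one unit.

With no-slip walls, Kostianko et al. (2025) record a gap between the lower bound $cG^{2/3}$ and the upper bound $CG$. For time-periodic forces, Corollary 4.1 shows that none of this gap is caused by passing from the attractor to volume growth. To raise the lower bound it is enough to find one invariant measure with large Lyapunov dimension, even if it has few positive exponents.

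### 4.4 The Kolmogorov flow

Take the torus with periods $2\pi/\alpha$ and $2\pi$, where $0<\alpha<1$ is fixed, and let $f=\nu^2R(\sin x_2,0)$. The Grashof number is proportional to $R$. The steady flow $\nu R(\sin x_2,0)$ is unstable only at the finitely many streamwise wavenumbers below one (Meshalkin & Sinai, 1961). For large $R$ it has an eigenvalue of size at least $c\nu R$ on the positive real axis (Friedlander & Howard, 1998).

**Corollary 4.2.** *For large $R$, a bounded smooth change of this force on a set of times of density zero gives an attractor of topological dimension at least $cR^{1/3}$.*

*Proof.* The fields $(\sin jx_2,0)$ are eigenfunctions of the linearisation, with eigenvalues $-\nu j^2$. Together with the unstable eigenfunction, the first $m$ of them span an invariant subspace. Volume in this subspace does not decay if $m^3\le cR$. So $d_L(f)\ge cR^{1/3}$, and Theorem 1.1 applies. ∎

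## 5. Conclusion

For the two-dimensional Navier–Stokes equations, $\lfloor d_L(f)\rfloor$ is the actual topological dimension of the attractor for a force with the same time averages as $f$. No argument that sees only those averages can improve the volume-contraction bound by a whole unit. By Theorem 2.3, the same mechanism works for any system as in Section 2 whose admissible perturbations are flexible.

Two limitations should be stated. We do not show that the fractional part of $d_L$ is attained. Also, the changes to the force are bounded and rare, but they are not small pointwise in time. The result therefore gives no new lower bound within the class of steady forces.

## Appendix: the bracket condition

*Proof of Lemma 3.1.* Write $\ell(Y)=\sum_j\langle Yw_j,\xi_j\rangle$. Take $g$ to be a product of exponentials, and differentiate $\ell(gCg^{-1})=0$ in their time parameters. This is legitimate because $C$ has a smooth kernel. We find that $\ell$ vanishes on $\mathfrak K$.

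Let $\mathfrak L_D$ be the Lie algebra generated by the $L_v$ with $v\in\mathcal V_D$. Let $D_1,D_2,D_3$ be pairwise separated discs and $Y_i\in\mathfrak L_{D_i}$. The Jacobi identity gives $[Y_i,Y_j]\in\mathfrak K$ for $i\ne j$. Hence

$$
\ell([Y_1,Y_2])=0,\qquad \ell([Y_1,[Y_2,Y_3]])=0. \tag{11}
$$

For $Y\in\mathfrak L_D$, the pairing $\langle Yw,\xi\rangle$ depends only on the restrictions of the solenoidal fields $w,\xi$ to $D$. It is defined if one of them is smooth there and the other is in $L^2$. For $w,\xi\in H$, the distributions $Yw$ and $Y^*\xi$ are smooth outside $\overline D$. Thus, in each term of (11), each $Y_i$ is paired with two fields of which at least one is smooth on $\overline{D_i}$.

*Step 1: oscillating controls.* We first enlarge the supply of operators. The computation resembles the anisotropic kinetic alpha effect of Frisch, She & Sulem (1987). For a real $a\in C_c^\infty(D)$ and a unit vector $\theta$, put

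$$
v_n=n^{-3/2}\nabla^\perp(ae^{in\theta\cdot x}),\qquad Y^{(n)}=\frac1{4i}[L_{v_n},L_{\bar v_n}]\in\mathfrak L_D .
$$

Let $w$ and $\xi$ be smooth and solenoidal on $\overline D$. The field $w\cdot\nabla\bar v_n-\bar v_n\cdot\nabla w$ is solenoidal and compactly supported in $D$, so it is fixed by $P$. Hence, in $L^2$,

$$
L_{\bar v_n}w=-in(w\cdot\theta)\bar v_n+O(n^{-1/2}).
$$

Pairing this with $L_{v_n}^*\xi=-2P(e(\xi)v_n)$, and subtracting the complex conjugate, gives

$$
\langle Y^{(n)}w,\xi\rangle\to\int a^2\,(w\cdot\theta)\ \theta^\perp\!\cdot e(\xi)\theta^\perp\,dx. \tag{12}
$$

This limit remains valid when one of $w,\xi$ is only in $L^2(D)$. By density, it suffices to check two uniform bounds.

- Suppose $\xi$ is smooth. Then $L_{v_n}^*\xi=O(n^{1/2})$ in $H^1$. Since $v_n=O(n^{-1/2})$ uniformly, $Y^{(n)*}\xi$ is bounded in $L^2$.
- Suppose $w$ is smooth. Locally $P$ is a bounded Fourier multiplier plus a smooth kernel, so $e^{in\theta\cdot x}L_{\bar v_n}w=O(n^{1/2})$ in $H^1(D)$. Thus $v_n\otimes L_{\bar v_n}w$ is bounded in $H^1$, and $Y^{(n)}w$ is bounded in $L^2$.

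Let $\mathrm{Sym}_0$ be the plane of traceless symmetric matrices. Identify both it and $\mathbb R^2$ with $\mathbb C$, and write $\theta=e^{i\alpha}$. The bilinear form in (12) is then a multiple of $\operatorname{Re}(we^{-i\alpha})\operatorname{Re}(e(\xi)e^{-2i\alpha})$. Its first and third harmonics in $\alpha$ span all real bilinear forms on $\mathbb C\times\mathbb C$. Also, the functions $a^2$ span $C_c^\infty(D)$.

We may therefore take limits and linear combinations in (11), one factor at a time. It follows that (11) holds for all operators

$$
Y_iw=-P\operatorname{div}(B_iw),\qquad B_i\in C_c^\infty\big(D_i;\mathscr L(\mathbb R^2,\mathrm{Sym}_0)\big).
$$

*Step 2: two points.* Outside $\overline{D_i}$ we have

$$
Y_iw(x)=\int\Gamma(x,y)B_i(y)w(y)\,dy,
$$

where $\Gamma(x,y):\mathrm{Sym}_0\to\mathbb R^2$ is analytic for $x\ne y$. Near the diagonal, up to a smooth term,

$$
\Gamma(x,y)\sigma=\frac1{2\pi}\nabla(\sigma:\nabla^2)\log|x-y| .
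$$

In complex notation this is a nonzero constant times $\overline{\sigma/(x-y)^3}$. So $\Gamma$ is invertible near the diagonal, and $\Gamma(x,y)\sigma$ is unbounded as $x\to y$ whenever $\sigma\ne0$.

Call a pair $(x,y)$ with $x\ne y$ *regular* if both $\Gamma(x,y)$ and $\Gamma(y,x)$ are invertible. Regular pairs form an open set. By analyticity, for each $y$ the pair $(x,y)$ is regular for almost every $x$.

Consider the distribution

$$
N(x,y)=\sum_jw_j(x)\otimes e(\xi_j)(y),
$$

with values in $\mathscr L(\mathrm{Sym}_0,\mathbb R^2)$. Write $\Gamma_{12}=\Gamma(x_1,x_2)$, and similarly for other indices. Then

$$
\ell(Y_1Y_2)=\iint\operatorname{tr}(B_1\Gamma_{12}B_2N_{21}),\qquad
\ell(Y_2Y_1)=\iint\operatorname{tr}(B_1N_{12}B_2\Gamma_{21}).
$$

Taking $B_1$ and $B_2$ of rank one, the first identity in (11) gives

$$
\Gamma_{12}\otimes N_{21}=N_{12}\otimes\Gamma_{21}\qquad(x_1\ne x_2).
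$$

On the regular set, therefore, $N=\varphi\Gamma$ for a symmetric scalar distribution $\varphi$.

*Step 3: three points.* Given a regular pair $(x_1,x_2)$, choose $x_3$ so that all three pairs are regular. Put

$$
\tau_{123}=\operatorname{tr}(B_1\Gamma_{12}B_2\Gamma_{23}B_3\Gamma_{31}),\qquad
\tau_{132}=\operatorname{tr}(B_1\Gamma_{13}B_3\Gamma_{32}B_2\Gamma_{21}).
$$

We expand

$$
[Y_1,[Y_2,Y_3]]=Y_1Y_2Y_3-Y_1Y_3Y_2-Y_2Y_3Y_1+Y_3Y_2Y_1 .
$$

Near the chosen triple, the second identity in (11) then gives

$$
(\varphi_{13}-\varphi_{12})(\tau_{123}+\tau_{132})=0
$$

for all constant matrices $B_i$.

Take $B_iw=(b_i\cdot w)\sigma_i$. Choose nonzero $b_1$ and $\sigma_3$ with $b_1\cdot\Gamma_{13}\sigma_3=0$ at the chosen triple, so that $\tau_{132}=0$ there. By invertibility, the remaining vectors can be chosen so that

$$
\tau_{123}=(b_1\cdot\Gamma_{12}\sigma_2)(b_2\cdot\Gamma_{23}\sigma_3)(b_3\cdot\Gamma_{31}\sigma_1)\ne0 .
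$$

Hence $\varphi_{12}=\varphi_{13}$ near the triple. So $\varphi$ is locally independent of its second variable, and by symmetry it is locally constant.

*Step 4: finite rank.* Suppose that $\varphi$ is a nonzero constant on a product $U\times U'$ of open sets. Fix $\sigma\ne0$. On $U$, all the functions $\Gamma(\cdot,y)\sigma$ with $y\in U'$ lie in the span of $w_1,\dots,w_p$. So those belonging to $p+1$ distinct points $y$ satisfy a nontrivial linear relation. By analyticity the relation holds on $\Omega$ with these points removed. This is impossible, since each function is singular at its own point only.

Thus $N=0$ on the regular set. Fix $y\in\Omega$. The points $x$ for which $(x,y)$ is regular form an open set of full measure. So the $w_j$ remain independent on some relatively compact open subset $U$ of it. For a small neighbourhood $U'$ of $y$, every pair in $U\times U'$ is regular. Since $N=0$ there, $e(\xi_j)=0$ on $U'$ for each $j$. As $y$ was arbitrary, the lemma follows. ∎
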